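\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\epsilon}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tV}{\widetilde{V}}

\title{A Short Proof that Poisson Binomial Distributions\\ Are Properly Learnable in Almost Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
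We give a short proof of a theorem of Diakonikolas, Kane and Stewart: a sum of $n$ independent Bernoulli variables can be properly learned to total variation error $\eps$ from $\widetilde O(1/\eps^2)$ samples in time $(1/\eps)^{O(\log\log(1/\eps))}$.

The original proof sorts the Bernoulli parameters into scales according to their distance from $0$ and $1$. We replace this analysis by one inequality: up to error $\eps$, the $j$-th most frequent parameter has a multiplicity $m_j$ with $(m_j+1)^j\le\poly(n/\eps)$. The $\log\log$ in the running time is then the harmonic sum $\sum_j 1/j$. For given multiplicities, we find the parameters by fitting ordinary moments, which are exactly polynomials of low degree in the parameters. The only result used without proof, beyond textbook facts, is a general decision procedure for polynomial inequalities, which the original proof also uses.
\end{abstract}

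\section{Introduction}

A Poisson binomial distribution (PBD) is the law of the number of successes in independent trials whose success probabilities may differ. Although a PBD has one parameter for each trial, it can be learned from a number of samples that does not depend on the number of trials~\cite{DDS}. Finding a PBD that fits those samples is a non-convex problem, and the fastest algorithm we know of is due to Diakonikolas, Kane and Stewart~\cite{DKS}. In this paper we give a simpler proof of their theorem.

\medskip
\noindent{\bf Distribution Learning.}
A learner for a family $\mathcal C$ receives $\eps>0$ and independent draws from some $\p\in\mathcal C$. It must return, with probability at least $9/10$, a distribution within total variation distance $\eps$ of $\p$. The learner is \emph{proper} if its answer always lies in $\mathcal C$.

\medskip
\noindent{\bf Discussion.}
One can learn properly by searching through an $\eps$-cover, but covers of PBDs need $(1/\eps)^{\Omega(\log(1/\eps))}$ elements~\cite{DKSopt}. The insight of~\cite{DKS} is to search only through the \emph{multiplicities} of the parameters, and to compute their values by solving polynomial inequalities. This plan requires a short list of multiplicities and a low-degree test for closeness to $\p$. We keep the plan and give simpler constructions of both.

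\subsection{Preliminaries.}

An \emph{$n$-PBD} with parameters $p_1,\dots,p_n\in[0,1]$ is the law of a sum of independent Bernoulli variables with these means. Its mean is $\sum p_j$ and its variance is $\sum p_j(1-p_j)$. The \emph{multiplicity} of a value is the number of parameters equal to it; the values $0$ and $1$ count like any others. We write $\dtv(\p,\q)=\frac12\|\p-\q\|_1$. This distance is subadditive over independent summands.

\medskip
\noindent{\bf Fourier Transform.}
Let $\widehat\p(t)=\E_{X\sim\p}[e^{itX}]$. For a PBD, $\widehat\p(t)=\prod_j(1+p_jw)$, where $w=e^{it}-1$ and $|w|=2|\sin(t/2)|$. We use three elementary facts:
\begin{align}
|1+pw|^2&=1-p(1-p)|w|^2 &&(0\le p\le1),\label{eq:modulus}\\
|e^z-e^{z'}|&\le|z-z'|\max\{|e^z|,|e^{z'}|\} &&(z,z'\in\C),\label{eq:exp}\\
\Big|e^{ix}-\sum_{0\le r<D}\frac{(ix)^r}{r!}\Big|&\le\frac{|x|^D}{D!} &&(x\in\R).\label{eq:taylor}
\end{align}

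\subsection{Our Results and Comparison to Prior Work.}

We prove Theorem~1 of~\cite{DKS} in the following form. As in that paper, arithmetic on $O(\log n)$-bit integers has unit cost.

\begin{theorem}[Proper Learning of PBDs]\label{thm:main}
There is an algorithm that, given $n$, $\eps>0$ and $O(\log(1/\eps)/\eps^2)$ samples from an unknown $n$-PBD $\p$, runs in time $(1/\eps)^{O(\log\log(1/\eps))}$ and returns an $n$-PBD $\q$ such that $\dtv(\p,\q)\le\eps$ with probability at least $9/10$. The output is a list of $O(\log(1/\eps))$ rational parameters and their multiplicities.
\end{theorem}

The time bound is that of~\cite{DKS}, whose algorithm draws $O(\log^2(1/\eps)/\eps^2)$ samples. The form of the output also recovers their Theorem~2, that every PBD is $\eps$-close to one with $O(\log(1/\eps))$ distinct parameters. Our main new ingredient is the following statement.

\begin{theorem}[Multiplicities Decay]\label{thm:structure}
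Let $0<\gamma<1$. Every $n$-PBD is within total variation distance $\gamma$ of an $n$-PBD that has the same mean and variance, and whose multiplicities $m_1\ge m_2\ge\cdots$ satisfy
\[
(m_j+1)^j\le(2n/\gamma)^{48}\qquad\text{for all }j.
\]
\end{theorem}

The proof is simpler than that of~\cite{DKS} in three respects.
\begin{itemize}
\item Their structural theorem cuts $[0,1]$ into intervals of doubly exponentially decreasing lengths, chosen according to the variance. It bounds the number of parameters and of distinct parameters in each interval, and the resulting count is estimated in two ranges of the variance. Theorem~\ref{thm:structure} needs no scales and makes no assumption on the variance, and the count takes one line.
\item Their polynomial system composes a truncated logarithm with a truncated exponential. This requires a choice of branch, a second system when the variance is $O(\log(1/\eps))$, and the rounding of irrational coefficients. We use one system, and its coefficients are rational from the start.
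\item They use Riener's theorem on symmetric polynomials~\cite{Riener}, a Fourier estimate from~\cite{DKSopt}, and two subroutines from~\cite{DDS} for very large variance. We prove the little that we need in their place.
\end{itemize}

\subsection{Techniques.}

Suppose that about $2d$ distinct parameters lie in $[0,1/2]$, each with multiplicity at least $m$. Let $\beta$ be the middle one. We move $d$ of the lower values, keeping $d-1$ power sums fixed, until two values collide. With $y=\beta|w|$, this changes their factor of the Fourier transform by roughly $ny^d$. The upper values stay where they are, and their factor multiplies the change by at most $(1-y^2)^{md/2}$. Now
\begin{equation}\label{eq:key}
y^2(1-y^2)^m\le\frac1{m+1}\qquad(0\le y\le1),
\end{equation}
because $m+1$ times the left side is $\Pr[\Bin(m+1,y^2)=1]$. So a collision costs roughly $n(m+1)^{-d/2}$, wherever the parameters lie. This is why no scales are needed.

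For the algorithm, we expand the Fourier transform itself in a Taylor series, where~\cite{DKS} expands its logarithm. The coefficients are moments, and the $r$-th moment of a PBD is a polynomial of degree at most $r$ in the parameters. Closeness to the data becomes one quadratic inequality in $O(\log(1/\eps))$ moments.

\subsection{Related Work.}

Several steps below adapt earlier ideas. That matching power sums makes PBDs close is due to Daskalakis and Papadimitriou~\cite{DP}, building on Roos~\cite{Roos}. We exploit it through the logarithmic series, as in~\cite{DKSopt,DKS}. The Vandermonde argument that forces a collision is classical~\cite{Arnold,Kostov} and is related to the degree principle~\cite{Timofte,Riener}. Passing from low frequencies to total variation distance follows~\cite{DKSopt,DKS}, and fitting an empirical characteristic function in $L_2$ is an old statistical method~\cite{Heathcote}. The two reductions that remove the dependence on $n$ are also known. Parameters near $0$ and $1$ are pooled as in~\cite{DKS}, and a PBD of very large variance is fitted by a binomial as in~\cite{DDS}.

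\subsection{Organization.}

Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}, Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} proves the two known reductions.

\section{Main Structural Result}\label{sec:structure}

We first record the list of multiplicities that Theorem~\ref{thm:structure} provides. Put $W=(2n/\gamma)^{48}$ and $k=\lfloor\log_2W\rfloor$. If $m_j\ge1$ and $(m_j+1)^j\le W$, then $j\le k$. So the multiplicities in the theorem, padded with zeros, form an element of
\[
\mathcal M(n,\gamma)=\Big\{\mv\in\Z_{\ge0}^k:\ \sum_j m_j=n,\quad m_j+1\le W^{1/j}\text{ for all }j\Big\}.
\]
We can list this set by trying every allowed value of every coordinate. The number of trials is at most
\begin{equation}\label{eq:count}
\prod_{j=1}^kW^{1/j}\le W^{1+\ln k}=W^{O(\log\log W)}.
\end{equation}

The theorem follows by repeated use of one lemma.

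\begin{lemma}\label{lem:merge}
Let $m\ge1$ and $d\ge3$ be integers. Suppose that an $n$-PBD $\p$ has at least $4d+5$ distinct parameters of multiplicity at least $m$. Then there is an $n$-PBD $\q$ with the same mean and variance, with fewer distinct parameters, and with $\dtv(\p,\q)\le2n^2(m+1)^{-d/2}$.
\end{lemma}

\begin{proof}
Replacing every parameter $p$ by $1-p$ if necessary, we may assume that $2d+3$ of these values lie in $[0,1/2]$. Call them $x_0<x_1<\dots<x_{2d+2}$, let $n_j\ge m$ be the multiplicity of $x_j$, and put $\beta=x_{d+1}<1/2$. Only $x=(x_1,\dots,x_d)$ will move.

Let $S_r(u)=\sum_{j=1}^dn_ju_j^r$. Choose $u\in\R^d$ to maximize $S_d(u)$ subject to
\[
x_0\le u_1\le\dots\le u_d\le x_{d+1},\qquad S_r(u)=S_r(x)\quad(1\le r<d).
\]
The feasible set is compact and contains $x$. Suppose that all the inequalities were strict at $u$. The Jacobian $(rn_ju_j^{r-1})_{r,j}$ of $(S_1,\dots,S_d)$ would be a rescaled Vandermonde matrix with distinct nodes, hence invertible. By the inverse function theorem we could then increase $S_d$ while staying feasible. So one of the inequalities is an equality. Define $\q$ by replacing each copy of $x_j$ with $u_j$, for $1\le j\le d$. It has fewer distinct parameters than $\p$. It has the same mean and variance, since $S_1$ and $S_2$ are unchanged.

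Fix $t$, and let $w=e^{it}-1$ and $y=\beta|w|<1$. The moved parameters contribute to $\widehat\q(t)$ the factor
\[
\prod_{j=1}^d(1+u_jw)^{n_j}=\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}}{r}S_r(u)w^r\Big).
\]
The same formula with $x$ in place of $u$ gives the corresponding factor of $\widehat\p(t)$. Both factors have modulus at most $1$. The numbers $S_r(u)$ and $S_r(x)$ agree for $r<d$ and always lie in $[0,n\beta^r]$. By~\eqref{eq:exp}, the two factors differ by at most $\sum_{r\ge d}ny^r=ny^d/(1-y)$.

All other factors $1+pw$ are common to $\widehat\p(t)$ and $\widehat\q(t)$, and have modulus at most $1$. The values $x_{d+1},\dots,x_{2d+2}$ supply at least $m(d+2)\ge md+2$ of them. For these, $p(1-p)\ge p^2\ge\beta^2$, so $|1+pw|^2\le1-y^2$ by~\eqref{eq:modulus}. Using~\eqref{eq:key}, we get
\[
|\widehat\p(t)-\widehat\q(t)|\le\frac{ny^d}{1-y}\,(1-y^2)^{md/2+1}
\le2n\big(y^2(1-y^2)^m\big)^{d/2}\le2n(m+1)^{-d/2}.
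\]
By Fourier inversion, $|\p(j)-\q(j)|$ obeys the same bound for each $j$. Summing over $0\le j\le n$ and halving proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:structure}}]
Let $B=2n/\gamma$. Apply Lemma~\ref{lem:merge} as long as its hypothesis holds for some $m,d$ with $(m+1)^d\ge B^6$. There are fewer than $n$ steps, and each costs at most $2n^2/B^3\le\gamma/n$. Let $m_1\ge m_2\ge\cdots$ be the final multiplicities. For $j\le16$ we have $(m_j+1)^j\le(2n)^{16}\le B^{48}$. For $j\ge17$, the hypothesis of the lemma holds with $m=m_j$ and $d=\lfloor(j-5)/4\rfloor\ge\max\{3,j/8\}$. The process has stopped, so $(m_j+1)^d<B^6$, and hence $(m_j+1)^j<B^{48}$.
\end{proof}

\section{Proper Learning Algorithm}\label{sec:alg}

We solve polynomial systems with the following standard tool.

\begin{theorem}[Renegar~\cite{Renegar}]\label{thm:renegar}
Given $h$ polynomials in $k$ variables, of degree at most $d\ge2$ and with $B$-bit integer coefficients, one can decide in $\poly(B)(hd)^{O(k)}$ bit operations whether they are simultaneously nonnegative at some point of $\R^k$.
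\end{theorem}

After decreasing $\eps$ by at most a constant factor, we may assume that $\eps=2^{-L}$ for an integer $L$ larger than a suitable absolute constant. Set
\[
\ell=16\lceil\sqrt L\,\rceil,\qquad D=(400\ell)^2,\qquad\delta=\frac{\eps}{10\sqrt D},\qquad N=\frac{10^4}{\delta^2}.
\]
Thus $D=O(L)$, $N=O(L/\eps^2)$ and $\eps^2\le\delta/100$. The algorithm will estimate an integer center $c$ and an integer scale $s\ge1$. Given these, call a PBD $\q$ \emph{admissible} if
\[
|\E[\q]-c|\le2s\qquad\text{and}\qquad s^2/8\le\var[\q]+1\le2s^2.
\]
Let $T=\min\{4,\ell/s\}$ and $\|f\|_T^2=\frac1{2T}\int_{-T}^T|f(t)|^2dt$. For any finitely supported distribution $\q$, define
\[
F_\q(t)=e^{ict}\sum_{0\le r<D}\frac{(it)^r}{r!}\,\E_{X\sim\q}[(X-c)^r],\qquad
R(\q)=\E_{X\sim\q}\Big[\frac{(T|X-c|)^D}{D!}\Big].
\]
By~\eqref{eq:taylor}, $\|\widehat\q-F_\q\|_T\le R(\q)$. The next lemma shows that $F_\q$ is all we need to know about an admissible PBD.

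\begin{lemma}\label{lem:fourier}
Let $\p$ and $\q$ be admissible PBDs.
\begin{enumerate}
\item[(i)] We have $\|\widehat\q-F_\q\|_T\le R(\q)\le\eps^2$.
\item[(ii)] If $\|\widehat\p-\widehat\q\|_T\le4\delta$, then $\dtv(\p,\q)\le\eps/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A centered Bernoulli variable $Y$ satisfies $\E[e^{\lambda Y}]\le1+e^8\lambda^2\var[Y]$ for $|\lambda|\le8$, by Taylor's theorem. Multiply these bounds with $\lambda=\pm2T$, and use admissibility and $Ts\le\ell$. This gives
\begin{equation}\label{eq:mgf}
\E_{X\sim\q}\big[e^{2T|X-c|}\big]\le2\exp(4\ell+8e^8\ell^2)\le e^{D/4}.
\end{equation}
Since $x^D/D!\le2^{-D}e^{2x}$ for $x\ge0$, we obtain $R(\q)\le2^{-D}e^{D/4}\le\eps^2$, which is (i).

For (ii), we first check that $\int_{T<|t|\le\pi}|\widehat\q(t)|^2dt\le T\eps^4$. This is trivial if $T=4$. Otherwise $T=\ell/s$ and $s\ge4$, so $V=\var[\q]\ge s^2/16$ and $VT^2\ge16L$. For $|t|\le\pi$ we have $|w|\ge|t|/2$, so $|\widehat\q(t)|^2\le e^{-Vt^2/4}$ by~\eqref{eq:modulus}. The integral is therefore at most
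\[
2\int_T^\infty\frac tT\,e^{-Vt^2/4}\,dt=\frac4{VT}\,e^{-VT^2/4}\le T\eps^4.
\]
The same holds for $\p$, so Plancherel's identity gives $\|\p-\q\|_2^2\le\frac T\pi(16\delta^2+2\eps^4)\le6T\delta^2$.

Let $I$ be the set of integers within $D/T$ of $c$, so that $|I|\le3D/T$. By~\eqref{eq:mgf} and Markov's inequality, each of $\p$ and $\q$ has mass at most $e^{D/4-2D}\le\eps^2$ outside $I$. Cauchy--Schwarz on $I$ now gives $\|\p-\q\|_1\le\sqrt{18D}\,\delta+2\eps^2\le\eps$.
\end{proof}

Let $\h$ be the empirical distribution of $N$ integers. For an integer $a\ge0$, a vector $\mv\in\Z_{\ge0}^k$ and $q\in[0,1]^k$, let $\q_q$ be the law of $a+\sum_j\Bin(m_j,q_j)$, with independent summands. Our system in the unknowns $q_1,\dots,q_k$ is
\[
\mathcal P_\mv:\qquad q\in[0,1]^k,\qquad\q_q\text{ is admissible},\qquad\|F_{\q_q}-F_\h\|_T^2\le4\delta^2.
\]

\begin{lemma}\label{lem:system}
Suppose that $k=O(L)$, that $s$ and $\sum m_j$ are at most $\poly(1/\eps)$, and that $a$ and the support of $\h$ are within $\poly(1/\eps)$ of $c$. Then $\mathcal P_\mv$ can be written, in time $L^{O(L)}$, as $O(L)$ polynomial inequalities of degree $O(L)$ with $\poly(L)$-bit integer coefficients.
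\end{lemma}

\begin{proof}
The mean and variance of $\q_q$ are $a+\sum m_jq_j$ and $\sum m_jq_j(1-q_j)$, so only the last condition needs attention. Let $\Delta f(x)=f(x+1)-f(x)$. Averaging $f(x+Z)$ over a Bernoulli variable $Z$ of mean $p$ applies the operator $1+p\Delta$ to $f$. Hence
\[
\E_{X\sim\q_q}[f(X)]=\Big(\prod_j(1+q_j\Delta)^{m_j}f\Big)(a)
=\sum_{u\in\Z_{\ge0}^k}(\Delta^{u_1+\dots+u_k}f)(a)\prod_j\binom{m_j}{u_j}q_j^{u_j}.
\]
For $f(x)=(x-c)^r$ with $r<D$ we have $\Delta^{r+1}f=0$. The right side then has degree at most $r$, at most $D^k=L^{O(L)}$ terms, and integer coefficients of $O(L^2)$ bits. Let $g_r(q)$ be this polynomial minus $\E_{X\sim\h}[(X-c)^r]$. Integrating term by term,
\[
\|F_{\q_q}-F_\h\|_T^2=\sum_{\substack{0\le r,r'<D\\ r+r'\text{ even}}}\frac{(-1)^{(r-r')/2}\,T^{r+r'}}{(r+r'+1)\,r!\,r'!}\,g_r(q)\,g_{r'}(q).
\]
This has degree less than $2D$. Multiplying the inequality by the $O(L^2)$-bit integer $(N(2D)!\,D!\,s^D/\delta)^2$ clears all denominators.
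\end{proof}

The following known reduction, proved in Appendix~\ref{app}, lets us apply Theorem~\ref{thm:structure} with $\poly(1/\eps)$ in place of $n$.

\begin{lemma}\label{lem:pool}
Let $\p$ be an $n$-PBD with variance $V$, and let $0<\eta\le1/4$. There is an $n$-PBD $\p'$ with the same mean and with at most $2V/\eta+2$ parameters in $(0,1)$, such that $\dtv(\p,\p')$ and $|\var[\p']-V|$ are at most $4\eta V$.
\end{lemma}

We can now state the algorithm. To \emph{give up} means to return the point mass at $0$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} {\tt Fit-Moments}\\
Input: $n$, $\eps$, and samples from an $n$-PBD $\p$.\\
Output: an $n$-PBD (parameters not mentioned below are $0$).
\begin{enumerate}
\item Draw $2N$ samples $X_1,Y_1,\dots,X_N,Y_N$. Let $\tmu$ be their average, and let $\tV=\frac1{2N}\sum_j(X_j-Y_j)^2$.
\item If $\tV\ge\eps^{-4}$, return $\Bin(m,\tmu/m)$, where $m$ is the largest integer in $[\tmu,n]$ with $\tmu-\tmu^2/m\le\tV$.
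\item Set $c=\lfloor\tmu\rfloor$, $s=\lceil(\tV+1)^{1/2}\rceil$, $a=\max\{0,c-\eps^{-12}\}$ and $b=\min\{n,c+\eps^{-12}\}$. Let $\h$ be the empirical distribution of $N$ new samples. Give up if one of them lies outside $[a,b]$.
\item Use Theorem~\ref{thm:renegar} to find $\mv\in\mathcal M(b-a,\eps^2)$ for which $\mathcal P_\mv$ has a solution. Give up if there is none.
\item Starting from $[0,1]^k$, repeatedly bisect a longest side of the current box, and use Theorem~\ref{thm:renegar} to keep a half that contains a solution. When all sides are at most $\eps/(2(b-a))$, return $\q_{q'}$ for a corner $q'$ of the box.
\end{enumerate}}}
\medskip

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
\emph{Samples and time.} The algorithm draws at most $3N$ samples. Steps 1--3 take $\poly(1/\eps)$ time; in Step~2 the condition reads $m(\tmu-\tV)\le\tmu^2$, so one division finds $m$. From Step~3 on, $s\le2\eps^{-2}$ and $1\le b-a\le2\eps^{-12}$. Hence $W=\poly(1/\eps)$ and $k=O(L)$, and by~\eqref{eq:count} Step~4 tries $L^{O(L)}$ vectors. Step~5 makes $O(L^2)$ further tests. Each test takes time $L^{O(L)}$, by Lemma~\ref{lem:system} and Theorem~\ref{thm:renegar}. The total is $L^{O(L)}=(1/\eps)^{O(\log\log(1/\eps))}$.

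\smallskip
\emph{The estimates.} Let $\mu$ and $V$ be the mean and variance of $\p$. The difference $X_1-Y_1$ is a sum of independent centered variables in $[-1,1]$. Its second moment is $2V$, so its fourth moment is at most $2V+12V^2$. Thus $\tmu$ and $\tV$ are unbiased, with variances at most $V/N$ and $3(V+1)^2/N$. By Chebyshev's inequality, with probability at least $0.99$,
\begin{equation}\label{eq:good}
|\tmu-\mu|\le\delta\sqrt V\qquad\text{and}\qquad|\tV-V|\le\delta(V+1).
\end{equation}
Fix such an outcome, and define $c$ and $s$ as in Step~3 even if the algorithm stops earlier. Since $s^2/4\le\tV+1\le s^2$, it follows from~\eqref{eq:good} that
\begin{equation}\label{eq:adm}
\text{every PBD with mean $\mu$ or $\tmu$ and variance within $(V+1)/4$ of $V$ is admissible.}
\end{equation}
In particular, $\p$ is admissible. The normal approximation gives the following claim, proved in Appendix~\ref{app}.

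\begin{claim}\label{clm:large}
If \eqref{eq:good} holds and $\tV\ge\eps^{-4}$, then the binomial $\q$ of Step~2 is admissible and $\|\widehat\p-\widehat\q\|_T\le4\delta$.
\end{claim}

By Lemma~\ref{lem:fourier}(ii), the answer in Step~2 is therefore correct. So assume that $\tV<\eps^{-4}$, and hence $V\le2\eps^{-4}$. Since $\E_{X\sim\p}[(X-c)^2]\le6s^2\le24\eps^{-4}$, Step~3 gives up with probability at most $24\eps^{20}N\le0.01$. We also have $\E[R(\h)]=R(\p)\le\eps^2$, and $\E|\widehat\h(t)-\widehat\p(t)|^2\le1/N$ for every $t$. Hence $\E\|F_\h-\widehat\p\|_T\le\eps^2+N^{-1/2}\le\delta/50$, and with probability at least $0.98$,
\begin{equation}\label{eq:emp}
\|F_\h-\widehat\p\|_T\le\delta.
\end{equation}
The three failure probabilities add up to less than $1/10$. We assume that none of the failures occurs.

\smallskip
\emph{Some system has a solution.} Take $\p'$ from Lemma~\ref{lem:pool} with $\eta=\eps^7$, so that $4\eta V\le\eps^2$. The support of $\p'$ spans an interval that contains $\mu$ and has length at most $4\eps^{-11}+2$. It therefore lies in $[a,b]$. This means that $\p'$ has at least $a$ parameters equal to $1$ and at least $n-b$ equal to $0$, so $\p'$ is a $(b-a)$-PBD shifted by $a$. Apply Theorem~\ref{thm:structure} to that $(b-a)$-PBD with $\gamma=\eps^2$. We obtain $\mv\in\mathcal M(b-a,\eps^2)$ and $q\in[0,1]^k$ with $\dtv(\p,\q_q)\le2\eps^2$, and $\q_q$ is admissible by~\eqref{eq:adm}. By Lemma~\ref{lem:fourier}(i) and~\eqref{eq:emp},
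\[
\|F_{\q_q}-F_\h\|_T\le\eps^2+\|\widehat{\q_q}-\widehat\p\|_T+\delta\le5\eps^2+\delta\le2\delta.
\]
So $q$ solves $\mathcal P_\mv$, and Step~4 does not give up.

\smallskip
\emph{The output is accurate.} Now let $\mv$ be the vector chosen in Step~4, and let $q$ be a solution in the final box of Step~5. Then $\q_q$ is admissible, and Lemma~\ref{lem:fourier}(i) and~\eqref{eq:emp} give $\|\widehat{\q_q}-\widehat\p\|_T\le\eps^2+2\delta+\delta\le4\delta$. By Lemma~\ref{lem:fourier}(ii), $\dtv(\p,\q_q)\le\eps/2$. Finally, $\dtv(\q_q,\q_{q'})\le\sum_jm_j|q_j-q_j'|\le\eps/2$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

The almost polynomial bound of~\cite{DKS} follows from one merging lemma and the method of moments. We have not resolved the question, raised in that paper, of whether $\poly(1/\eps)$ time is possible. Our proof loses the factor $\log\log(1/\eps)$ in the exponent in two places: in the harmonic sum~\eqref{eq:count}, and in handling systems whose degree and number of variables are both logarithmic. A polynomial-time algorithm along these lines would have to avoid both losses.

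\appendix

\section{Omitted Proofs from Section~\ref{sec:alg}}\label{app}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:pool}}]
Group the parameters in $(0,\eta)$ greedily into blocks, closing a block as soon as its sum reaches $\eta$. Every block has sum $\lambda<2\eta$, and all but at most one have $\lambda\ge\eta$. Replace each block by one parameter $\lambda$ and zeros. This keeps the mean and lowers the variance by an amount in $[0,\lambda^2]$. The number $S$ of successes in the original block satisfies $\Pr[S=0]\ge1-\lambda$ and $\Pr[S=1]\ge\lambda(1-\lambda)$, so the replacement costs at most $\lambda^2$ in total variation. Treat the parameters in $(1-\eta,1)$ in the same way, using $1-p$ in place of $p$.

Since $\min\{p,1-p\}\le2p(1-p)$, the sums $\lambda$ of all blocks add up to at most $2V$. Hence $\sum\lambda^2\le4\eta V$. At most two parameters of the resulting PBD lie in $(0,\eta)\cup(1-\eta,1)$. Each parameter in $[\eta,1-\eta]$ contributes at least $\eta/2$ to a variance of at most $V$, so there are at most $2V/\eta$ of those.
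\end{proof}

\begin{proof}[{\bf Proof of Claim~\ref{clm:large}}]
Since $\tV>0$, we have $0<\tmu\le n$. For an integer $j\ge\tmu$, the distribution $\Bin(j,\tmu/j)$ has mean $\tmu$ and variance $v(j)=\tmu-\tmu^2/j$. As $v(\lceil\tmu\rceil)\le1\le\tV$, the integer $m$ of Step~2 exists, and $v(m)\le\tV$. If $m<n$, then $v(m)\ge v(m+1)-1>\tV-1$. If $m=n$, then
\[
v(m)\ge\mu-\mu^2/n-|\tmu-\mu|\ge V-\delta\sqrt V,
\]
because $x-x^2/n$ is $1$-Lipschitz on $[0,n]$ and $\sum p_j^2\ge\mu^2/n$. In either case, \eqref{eq:good} and its consequence $V\ge\eps^{-4}/2$ give $|v(m)-V|\le\delta(V+1)+1\le2\delta V$. So $\q$ is admissible by~\eqref{eq:adm}.

Let $|t|\le T\le4$. By~\eqref{eq:taylor}, a centered Bernoulli variable $Y$ of variance $\nu\le1/4$ satisfies
\[
|\E[e^{itY}]-e^{-\nu t^2/2}|\le\nu|t|^3/6+\nu^2t^4/8\le\nu|t|^3.
\]
Replacing one factor at a time, we see that $\widehat\p(t)$ is within $VT^3$ of $e^{i\mu t-Vt^2/2}$, and $\widehat\q(t)$ is within $v(m)T^3$ of $e^{i\tmu t-v(m)t^2/2}$. These two errors add up to at most $4s^2(\ell/s)^3\le4\ell^3\eps^2\le\delta$, since $s\ge\eps^{-2}$. By~\eqref{eq:exp} and $v(m)\ge V/2$, the two exponentials differ by at most $\delta(x+x^2)e^{-x^2/4}\le3\delta$, where $x=|t|\sqrt V$. Thus $|\widehat\p(t)-\widehat\q(t)|\le4\delta$ on $[-T,T]$.
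\end{proof}

\end{document}
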